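\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\oo{\boldsymbol\omega}
\def\xx{\boldsymbol\xi}
\def\L{\Lambda}
\def\s{\sigma}
\def\f{{\rm f}}
\def\c{{\rm c}}
\def\es{\emptyset}
\def\sm{\setminus}
\def\GG{\mathcal G}

\begin{document}

\title{The two-color Potts gas under spin flip:\\ A universal time for the recovery of quasilocality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 82C21; secondary 60K35}
\keywords{Gibbs-non-Gibbs transitions, point processes, Potts gas, Widom-Rowlinson model, Lee-Yang theorem}

\begin{abstract}
We study two species of point particles in $\R^d$, $d\ge2$, with an arbitrary finite-range repulsion between unlike particles, under independent spin flips. For all intensities $\lambda_+\ge\lambda_-$ and every initial Gibbs measure, the measure at time $t>0$ has a quasilocal specification if and only if $t>t_G=\frac12\log\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-}$. The threshold does not depend on the potential. In particular, soft-core models have no short-time Gibbsian regime, contrary to what Jahnel and K\"ulske expected. For stationary initial measures, and under a mild condition on the potential, almost-sure quasilocality fails if and only if $t<t_G$ and the hard-core bonds percolate. For the Widom-Rowlinson model we classify all Gibbs measures at all times, and correct the earlier classification at $t=\infty$.
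\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gibbs-non-Gibbs transitions for point particles}
Independent spin flips can turn a Gibbs measure into a measure whose conditional probabilities depend discontinuously on the conditioning. This was discovered for the Ising model in \cite{EFHR}. The continuum counterpart is due to Jahnel and K\"ulske \cite{JK}. They treated the Widom-Rowlinson model (WRM), in which unlike particles must keep a distance $2a$. They found that quasilocality is lost at once, that for $\lambda_+>\lambda_-$ the plus measure regains it after the time
\begin{equation}\label{tG}
t_G=\frac12\log\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-},
\end{equation}
and that before this time discontinuities are typical if the particles percolate. Potentials for the evolved WRM were constructed in \cite{JK2}, and \cite{Ku} is a survey.

This analysis rests on a cluster formula which is special to the hard core. In \cite[Section 1.5]{JK} the authors ask about general Potts gases, and they expect a soft core to restore Gibbsianness at short times. Their results for $\lambda_+>\lambda_-$ also concern only the plus measure. Uniqueness of the Gibbs measure is conjectured in that case, but to our knowledge it is proved only in part of the parameter range \cite{DH}.

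\subsection{Results on the Potts gas under spin flip}
We allow any nontrivial finite-range repulsion $\varphi$ between unlike particles, together with a color-blind repulsion $\psi$. Put $t_G=\infty$ if $\lambda_+=\lambda_-$.

Our main result is that the evolved measure is quasilocally Gibbs at time $t>0$ exactly when $t>t_G$. This holds for every such potential and every Gibbs measure, whether or not the model has a phase transition. Thus the loss of quasilocality is immediate even for an arbitrarily weak bounded repulsion. After $t_G$ the influence of the boundary condition decays at the exponential rate obtained in \cite{JK} for the hard core.

The hard core does matter for the size of the set of discontinuities. For finite $\varphi$, stationary Gibbs measures remain almost surely quasilocal at all times and all intensities. In contrast, percolation of hard-core bonds destroys almost-sure quasilocality before $t_G$. At $t_G$ itself it always holds for stationary measures. For the symmetric WRM this contradicts one assertion of \cite[Theorem 3.4]{JK}, and we explain the discrepancy after Theorem~\ref{Critical}.

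\subsection{Lattice spins under time evolution}
The lattice WRM was analyzed by Kissel and K\"ulske \cite{KK}. There the hard-core model recovers at $t_G$, while the soft-core model is Gibbs at short times by Dobrushin's criterion. They also point out that uniqueness would extend the recovery to all initial measures. In the continuum we prove this consequence without uniqueness. Short-time Gibbsianness fails in our setting because a particle can have arbitrarily many neighbors. The same feature causes the discontinuities found in \cite{JKZ} for the WRM on a Poisson-Gilbert graph. On trees the behavior depends on the initial Gibbs measure, see \cite{BKS} and the references there.

\subsection{Ideas of proof}
As in \cite{EFHR}, we condition on the configuration at time $t$. The initial colors then form an Ising ferromagnet on a graph of unbounded degree, and its fields are all positive exactly when $t>t_G$. In that case the Lee-Yang theorem and the Schwarz lemma give an estimate which is uniform in the graph and the couplings. The passage from zero-freeness to spatial mixing is a known idea, see \cite{LP,SY}. To cover all Gibbs measures we exclude infinite random-cluster components of the minority color. For stationary lattice states such a result appears in \cite{BBCK}. We use a growth argument which needs no stationarity.

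For $t\le t_G$, a chain of clumps of logarithmic size imitates a hard core and produces a bad configuration. Almost-sure quasilocality follows from monotonicity and from the fact that a boundary condition costs only surface order. Related arguments for lattice measures are found in \cite{FLR,PV}.

\subsection{Discussion and open problems}
The classification of quasilocality is complete for the models considered here. That of almost-sure quasilocality is complete for the WRM, for finite $\varphi$ with $\lambda_+>\lambda_-$, and for stationary measures when $\varphi$ is finite or is bounded off its hard core. We do not decide the remaining cases. The most natural of them is a non-stationary Gibbs measure of a symmetric soft-core gas. We also do not prove uniqueness for $\lambda_+>\lambda_-$.

\subsection{Organisation of the manuscript}
Section~\ref{Setting} fixes the setting, and Section~\ref{Results} contains the main theorems. Section~\ref{Strategy} introduces the conditional Ising model and states the supporting results. All proofs are in Section~\ref{Proofs}.

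\section{Gibbs point processes}\label{Setting}

Let $d\ge2$ and $\lambda_+\ge\lambda_->0$, and write $\lambda=\lambda_++\lambda_-$ and $\alpha=\lambda_+/\lambda_-$. A colored configuration $\oo$ consists of a locally finite set $\omega\subset\R^d$, its grey configuration, and colors $\s_x\in\{+,-\}$, $x\in\omega$. Subscripts denote restriction and juxtaposition denotes union. Balls are open, and $B_r=B_r(0)$.

Let $\varphi:\R^d\to[0,\infty]$ and $\psi:\R^d\to[0,\infty)$ be even and measurable, and let both vanish outside $B_R$. We assume that $\varphi$ is not zero almost everywhere. For finite $\xx$ put
$$H(\xx|\oo)=\sum_{\{x,y\}\subset\xi\omega:\ \{x,y\}\cap\xi\ne\es}\big[\varphi(x-y)\one_{\s_x\ne\s_y}+\psi(x-y)\big],$$
with $\infty\cdot0=0$, and let $\Psi(\xi|\omega)$ be the contribution of $\psi$. This is the two-color Potts gas of \cite{GH} with repulsive potentials. The WRM is the case $\varphi=\infty\cdot\one_{B_{2a}}$, $\psi=0$, $R=2a$. A pair with $\varphi(x-y)=\infty$ is a \emph{hard bond}, and \emph{hard clusters} are the components for these bonds.

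Let $P_\L$ be the Poisson process with intensities $\lambda_\pm$ in a bounded measurable set $\L$. The Gibbsian specification is
$$\gamma_\L(d\xx|\oo)=Z_\L(\oo)^{-1}e^{-H(\xx|\oo_{\L^\c})}P_\L(d\xx).$$
Since $H\ge0$, we have $Z_\L\le1$ and $\gamma_\L(\es|\oo)\ge e^{-\lambda|\L|}$. For any specification, that is, any consistent family of proper probability kernels, $\GG(\cdot)$ denotes the set of measures satisfying its DLR equations.

Write $dC=\sum_n\frac1{n!}dx_1\cdots dx_n$ on finite sets. Null sets of finite configurations always refer to this measure, with arbitrary colors. Every $\mu\in\GG(\gamma)$ satisfies the GNZ equation \cite{De}, whose form for sets of one color $s$ is
\begin{equation}\label{GNZ}
\int\mu(d\oo)\sum_{C\subset\omega\text{ finite, of color }s}G(C,\oo\sm C)=\int dC\,\lambda_s^{|C|}\int\mu(d\oo)\,e^{-H(C^s|\oo)}G(C,\oo).
\end{equation}
The same equation for mixed colors bounds the $k$-th factorial moment density of $\omega$ by $\lambda^k$. By Borel-Cantelli, almost surely for all large $k$,
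\begin{equation}\label{Density}
\text{every cube }i+[0,1)^d,\ i\in\mathbb Z^d,\text{ meeting }B_{k^3}\text{ contains at most }\log k\text{ particles.}
\end{equation}

\subsection{Gibbsianness for point processes}
We use the notions of \cite{JK}. Write $\eta_n\Rightarrow\eta$ if on each bounded set $\eta_n$ eventually agrees with $\eta$.

\begin{defn}
A configuration $\eta$ is {\bf good} for a specification $\tilde\gamma$ if $\tilde\gamma_B(f|\eta_n)\to\tilde\gamma_B(f|\eta)$ whenever $\eta_n\Rightarrow\eta$, for every ball $B$ and every bounded measurable function $f$ of the configuration in $B$. Otherwise it is {\bf bad}. A measure $\nu$ is {\bf q-Gibbs} if $\nu\in\GG(\tilde\gamma)$ for some $\tilde\gamma$ without bad configurations. It is {\bf asq-Gibbs} if $\nu\in\GG(\tilde\gamma)$ for some $\tilde\gamma$ for which $\nu$-almost all configurations are good.
\end{defn}

\section{The Potts gas under independent spin-flip dynamics}\label{Results}

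Positions stay fixed, and colors evolve independently with transition probabilities $p_t(s,\hat s)=\frac12(1+s\hat se^{-2t})$, $0<t\le\infty$. For $\mu\in\GG(\gamma)$, let $\mu_t$ be the law at time $t$. Configurations at time $t$ are denoted by $\eta,\xi,\zeta$, and their colors by $\hat\s$.

\subsection{Main results}
For a ball $B$, let $N_B(\eta)$ be the number of hard clusters of the finite configuration $\{x\in\eta_{B^\c}:d(x,B)<R\}$.

\begin{thm}\label{Main}
Let $\mu\in\GG(\gamma)$ and $0<t\le\infty$. Then $\mu_t$ is q-Gibbs if and only if $t>t_G$. More precisely:
\begin{enumerate}
\item If $t>t_G$, then $\mu_t\in\GG(\hat\gamma)$ for a specification $\hat\gamma$ which does not depend on $\mu$. For a ball $B$ of radius $r$, a bounded function $f$ of the configuration in $B$, and $\eta,\eta'$ agreeing on $\L\supset B$,
\begin{equation}\label{Decay}
|\hat\gamma_B(f|\eta)-\hat\gamma_B(f|\eta')|\le A\,(1+N_B(\eta))\,\|f\|\,(\alpha\tanh t)^{-d(B,\L^\c)/R},
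\end{equation}
where $A=A(\lambda_+,\lambda_-,r,d)<\infty$.
\item If $t\le t_G$, then every specification for $\mu_t$ has a bad configuration. It can be chosen with $O(\log(2+|x|))$ particles in $B_1(x)$, $x\in\R^d$.
\end{enumerate}
\end{thm}

In the WRM, $N_B$ is bounded in terms of $r$, $a$ and $d$. So \eqref{Decay} contains \cite[Theorem 3.1]{JK} and extends it to all Gibbs measures. We turn to typical configurations, first at the critical time.

\begin{thm}\label{Critical}
Let $\mu\in\GG(\gamma)$.
\begin{enumerate}
\item If $\lambda_+>\lambda_-$, or if $\mu$ is stationary, then $\mu_{t_G}$ is asq-Gibbs.
\item In the WRM with $\lambda_+=\lambda_-$, the measure $\mu_\infty$ is asq-Gibbs if and only if there is almost surely at most one infinite hard cluster.
\end{enumerate}
\end{thm}

In \cite[Theorem 3.4]{JK} it is stated that, for the percolating symmetric WRM, the evolved plus measure is not asq-Gibbs at $t=\infty$. The argument there cuts off the infinite cluster far from $B$ (Proposition 4.14 of the arXiv version). When this cluster is unique, the cut doubles the weight of \emph{every} configuration in $B$, including the empty one, and the factor cancels in the conditional probability. The lattice random-cluster model is almost surely quasilocal for the same reason \cite{PV}.

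\begin{thm}\label{Early}
Let $\mu\in\GG(\gamma)$ and $0<t<t_G$.
\begin{enumerate}
\item For every specification for $\mu_t$, almost every configuration with an infinite hard cluster is bad.
\item If almost surely all hard clusters are finite, then $\mu_t$ is asq-Gibbs in each of the following cases:
\begin{enumerate}
\item $\mu$ is stationary, and $\varphi$ is finite or is bounded on $\{\varphi<\infty\}$;
\item $\lambda_+>\lambda_-$ and $\varphi$ is finite;
\item $\varphi$ takes only the values $0$ and $\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering
\caption{Transitions for stationary $\mu$, with $\varphi$ finite or bounded off its hard core. The last row is empty if $\lambda_+=\lambda_-$.}
\begin{tabular}{c|c|c|c}
time & hard bonds percolate & hard bonds do not percolate & Theorems\\ \hline
$0<t<t_G$ & non-asq & asq, non-q & \ref{Main}, \ref{Early}\\
$t=t_G$ & asq, non-q & asq, non-q & \ref{Main}, \ref{Critical}\\
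$t_G<t\le\infty$ & q & q & \ref{Main}
\end{tabular}
\end{table}

\section{Strategy of proofs}\label{Strategy}

\subsection{The conditional Ising model}
Write $\lambda_sp_t(s,\hat s)=\hat\lambda_{\hat s}\,q_{\hat s}(s)$, where $q_{\hat s}$ is a probability vector. Let $\hat P_\L$ be the Poisson process with intensities $\hat\lambda_\pm$. The odds $z_{\hat s}=q_{\hat s}(-)/q_{\hat s}(+)$ are
$$z_+=\alpha^{-1}\tanh t,\qquad z_-=\alpha^{-1}\coth t.$$
Hence $z_+\le\min(1,z_-)$, and $z_-$ is smaller than, equal to, or larger than $1$ according as $t>t_G$, $t=t_G$ or $t<t_G$.

The Ising model on a finite subset of $\R^d$ with \emph{activities} $z_x\ge0$ has weights
\begin{equation}\label{Ising}
\prod_{x:\,\s_x=-}z_x\prod_{\{x,y\}:\,\s_x\ne\s_y}e^{-\varphi(x-y)}.
\end{equation}
Activity zero fixes a spin to be plus. Given $\eta$, take $z_x=z_{\hat\s_x}$. Let $\pi_\L^\f[\eta]$ and $\pi_\L^\pm[\eta]$ be the resulting measures on the spins in $\L$, with free and with $\pm$ boundary conditions.

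We use two standard facts, see \cite[Chapter 3]{FV} and \cite{Gi}. They extend to infinite couplings by taking limits.
\begin{itemize}
\item \emph{FKG.} These measures are positively associated. They increase stochastically with the boundary condition and decrease with each activity.
\item \emph{Griffiths.} If all $z_x\le1$, then the expectation of $\s_I=\prod_{x\in I}\s_x$, with free or plus boundary condition, is nonnegative, increasing in the couplings and decreasing in the activities. Among all boundary conditions it is largest for plus.
\end{itemize}
So the limits $\pi^\pm[\eta]$ exist as $\L\uparrow\R^d$, and every Gibbs state lies between them. If $t\ge t_G$, then $\pi^\f[\eta]$ exists too, and $\pi^\f[\eta]\preceq\pi^+[\eta]$. Recall that stochastically ordered spin measures with the same one-point functions coincide.

\subsection{Conditional probabilities and the infinite-volume specification}
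For finite $\xi$ disjoint from $\eta$, define a local function of the spins $\s$ on $\eta$ by
$$W_\xi(\s)=\sum_{\tau\in\{+,-\}^\xi}\ \prod_{x\in\xi}q_{\hat\s_x}(\tau_x)\,e^{-H(\xi^\tau|\eta^\s)}\in[0,1].$$
Here $\eta^\s$ is the point set of $\eta$ colored by $\s$. If $t\ge t_G$, then $q_{\hat s}(s)$ is affine in $s$ and $e^{-\varphi\one_{s\ne s'}}$ is affine in $ss'$, both with nonnegative coefficients. Therefore
\begin{equation}\label{Cone}
W_\xi\text{ is a nonnegative combination of the functions }\s_I\qquad(t\ge t_G).
\end{equation}
Let $\pi[\eta]$ be the conditional law of the initial colors, given the configuration $\eta$ at time $t$.

\begin{lem}\label{Cond}
Almost surely, $\pi[\eta]$ is a Gibbs state for \eqref{Ising}. For bounded $\L$ and $G\ge0$,
\begin{equation}\label{Rep}
\mu_t(G)=e^{\lambda|\L|}\int\mu_t(d\eta)\,\one_{\eta_\L=\es}\int\hat P_\L(d\xi)\,\pi[\eta](W_\xi)\,G(\xi\eta).
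\end{equation}
In particular, the law of $\eta_{\L^\c}$ is equivalent to $\mu_t(\,\cdot\,|\eta_\L=\es)$. Given $\eta_{\L^\c}$, the configuration in $\L$ has a $\hat P_\L$-density proportional to $\pi[\eta_{\L^\c}](W_\xi)$.
\end{lem}

\begin{defn}
Put $w(\xi|\eta)=\pi^+[\eta](W_\xi)$ and
$$\hat\gamma_\L(d\xi|\eta)=\frac{w(\xi|\eta_{\L^\c})\,\hat P_\L(d\xi)}{\int w(\xi'|\eta_{\L^\c})\,\hat P_\L(d\xi')}.$$
\end{defn}

The denominator is at least $e^{-\lambda|\L|}$, because $w(\es|\eta)=1$.

\begin{lem}\label{Spec}
We have $w(\xi\xi'|\eta)=w(\xi|\xi'\eta)\,w(\xi'|\eta)$, and $\hat\gamma$ is a specification.
\end{lem}

\subsection{Q-Gibbsianness}
The following estimate replaces the cluster formula of \cite{JK}.

\begin{lem}\label{LY}
Consider two finite Ising models \eqref{Ising} with activities in $[0,z]$, where $0<z<1$. Suppose that they contain $y$ and have the same particles and activities in $B_L(y)$. Then their odds $\rho,\rho'$ for $\s_y=-$ against $\s_y=+$ satisfy
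$$\rho\le z_y,\qquad|\rho-\rho'|\le2z^{L/R}.$$
The second bound also holds for the probabilities of $\s_y=-$.
\end{lem}

\begin{prop}\label{Cont}
If $t>t_G$, then $\hat\gamma$ satisfies \eqref{Decay}.
\end{prop}

It remains to identify $\pi[\eta]$. We first condition on positions only. This is the case $t=\infty$, where all activities equal $1/\alpha$. We denote the corresponding measures by $\pi_0[\omega]$, $\pi_0^\pm[\omega]$, and so on.

\begin{prop}\label{Grey}
Let $\alpha>1$ and $\mu\in\GG(\gamma)$. Then $\pi_0[\omega]=\pi_0^+[\omega]$ almost surely. If $\varphi$ is finite, then also $\pi_0^-[\omega]=\pi_0^+[\omega]$ almost surely.
\end{prop}

\begin{prop}\label{Asym}
Let $\alpha>1$, $\mu\in\GG(\gamma)$ and $0<t\le\infty$. For $\mu_t$-almost all $\eta$:
\begin{enumerate}
\item $\pi[\eta]=\pi^+[\eta]$;
\item $\pi^\f[\eta]=\pi^+[\eta]$ if $t\ge t_G$;
\item $\pi^-[\eta]=\pi^+[\eta]$ if $\varphi$ is finite.
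\end{enumerate}
\end{prop}

\subsection{Asq-Gibbsianness}
Let $\mathcal Q$ be the countable family of finite unions of balls with rational centers and radii.

\begin{lem}\label{Crit}
The measure $\mu_t$ is asq-Gibbs under either of the following conditions.
\begin{enumerate}
\item[(A)] $\pi^-[\eta]=\pi^+[\eta]$ almost surely.
\item[(B)] $t\ge t_G$, and $\pi^\f[\eta](W_\xi)=\pi[\eta](W_\xi)=\pi^+[\eta](W_\xi)$ for every $Q\in\mathcal Q$, almost every $\eta$ with $\eta_Q=\es$, and almost every $\xi\subset Q$.
\end{enumerate}
\end{lem}

For $J<\infty$, call a pair \emph{$J$-strong} if $\varphi(x-y)>J$.

\begin{prop}\label{Stat}
Let $\mu\in\GG(\gamma)$ be stationary.
\begin{enumerate}
\item If $t<\infty$ and, for some $J$, almost surely all $J$-strong clusters are finite, then {\rm(A)} holds.
\item If $\alpha=1$ and $t=\infty$, then {\rm(B)} holds.
\end{enumerate}
\end{prop}

\subsection{Non-q-Gibbsianness and non-asq-Gibbsianness}
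Let $t\le t_G$ and fix a ball $B$. For $x\in B$ and finite $\zeta\subset B^\c$, put
$$F_x(\s)=\exp\Big(-\sum_{y\in\zeta}\varphi(x-y)\one_{\s_y=-}\Big),$$
which is increasing in $\s$, and
$$U(\zeta)=\begin{cases}\int_Be^{-\Psi(x|\zeta)}\,\pi^\f[\zeta](F_x)\,dx&\text{if }t<\infty,\\[3pt] \int\hat P_B(d\xi)\,\pi^\f[\zeta](W_\xi)&\text{if }t=\infty.\end{cases}$$
Jumps of $U$ are inherited by every specification. As in \cite{JK}, this is seen by surrounding $\zeta$ with an empty shell.

\begin{lem}\label{Transfer}
Let $0<t\le t_G$ and $\mu_t\in\GG(\tilde\gamma)$. There is a null set $\mathcal N$ of finite configurations in $B^\c$ with the following property. If $\zeta_n,\zeta_n'\notin\mathcal N$ both converge to $\eta_{B^\c}$ and $U(\zeta_n)-U(\zeta_n')\not\to0$, then $\eta$ is bad for $\tilde\gamma$.
\end{lem}

The last lemma says that a chain of large clumps is almost rigid.

\begin{lem}\label{Chain}
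Let a finite set be partitioned into $K_1,\dots,K_k$, $k\ge2$, with sizes $n_j$ satisfying $\frac12\le n_{j+1}/n_j\le2$. Suppose that $\varphi(x-y)\ge\varepsilon$ for all $x\in K_j$, $y\in K_{j+1}$. Suppose also that all activities lie in $[1/D,D]$, and that their product over $K_i\cup\dots\cup K_j$ is at most $D$ for all $i\le j$. Then the total weight \eqref{Ising} of the non-constant spin configurations is at most
\begin{equation}\label{Peierls}
2D\Big[\exp\Big(D\sum_j(n_j+1)e^{-\varepsilon n_j/8}\Big)-1\Big].
\end{equation}
\end{lem}

\section{Proofs}\label{Proofs}

\subsection{Proofs of supporting results}

\begin{proof}[Proof of Lemma~\ref{Cond}]
The joint law $\bar\mu$ of the two layers is a Gibbs measure for $H$. Its reference Poisson process $\bar P$ has marks $(s,\hat s)$ with intensities $\hat\lambda_{\hat s}q_{\hat s}(s)$. Conditioning its DLR equation on the positions and on $\hat\s$ gives the first claim. Since $Z_\L^{-1}=e^{\lambda|\L|}\gamma_\L(\es|\cdot)$, the DLR equation can also be written as
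$$\bar\mu(G)=e^{\lambda|\L|}\int\bar\mu(d\bar\omega)\,\one_{\omega_\L=\es}\int\bar P_\L(d\bar\xi)\,e^{-H(\xx|\oo)}G(\bar\xi\bar\omega).$$
If $G$ depends only on the second layer, integrating out the first layer gives \eqref{Rep}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Spec}]
Let $Z_\Delta^+(\eta)=\sum_\s\prod_{x\in\eta_\Delta}q_{\hat\s_x}(\s_x)\,e^{-H(\eta_\Delta^\s|\eta^+_{\Delta^\c})}$, which is positive. For $\xi\subset\Delta$ we have $\pi_\Delta^+[\eta](W_\xi)=Z_\Delta^+(\xi\eta)/Z_\Delta^+(\eta)$. These ratios satisfy the product rule, and so does their limit $w$.

For $\L\subset\Delta$, the density of $\hat\gamma_\Delta(\cdot|\eta)$ is therefore proportional to $w(\xi_\L|\xi_{\Delta\sm\L}\eta_{\Delta^\c})\,w(\xi_{\Delta\sm\L}|\eta_{\Delta^\c})$. Its conditional law in $\L$ is thus $\hat\gamma_\L$, which is consistency. Properness holds by definition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LY}]
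Regard the partition function $Z$ as a polynomial in complex activities $(\zeta_x)$. The Lee-Yang theorem \cite[Section 5.1]{Ru} states that
$$\sum_I\prod_{x\in I}\zeta_x\prod_{x\in I,\,x'\notin I}b_{xx'}\ne0\quad\text{if all }|\zeta_x|<1,$$
for any symmetric $b_{xx'}\in[-1,1]$. Write $Z=Z_0+\zeta_yZ_1$ with $Z_0,Z_1$ independent of $\zeta_y$. It follows that $Z_0\ne0$ and $|Z_1/Z_0|\le1$ in the open unit polydisc. So $\rho=\zeta_yZ_1/Z_0$ is holomorphic there, with $|\rho|\le|\zeta_y|$.

The probability of $\s_y=-$ is $p=\zeta_y\partial_{\zeta_y}\log Z$. Consider a monomial in the Taylor series of $\log Z$ whose variables are indexed exactly by the set $I$. Its coefficient can be computed after setting all other variables to zero. Then $Z$ involves only couplings of pairs meeting $I$, and it factorizes over the components of $I$ in the graph $\{\varphi>0\}$. Hence the coefficient vanishes unless $I$ is connected.

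Consequently, the terms of degree at most $k=\lfloor L/R\rfloor$ in $p$, and in $\rho=p/(1-p)$, depend only on the particles in $B_L(y)$. Now substitute $\zeta_x=uz_x/z$ in both models. Then $\rho-\rho'$ is holomorphic in $|u|<1$, bounded by $2$, and vanishes to order $k+1$ at zero. The Schwarz lemma at $u=z$ gives $|\rho-\rho'|\le2z^{k+1}\le2z^{L/R}$. Finally, $\rho\mapsto\rho/(1+\rho)$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Cont}]
Put $z=z_-\in[1/\alpha,1)$, $N=N_B(\eta)$ and $L=d(B,\L^\c)-R$. We may assume that $L>0$, since otherwise \eqref{Decay} holds with $A=2\alpha$. We may also assume that $\eta,\eta'$ have no points in $B$.

For a single particle $x\in B$ and a large volume $\Delta$,
$$\pi_\Delta^+[\eta](W_x)=e^{-\Psi(x|\eta)}\cdot q_{\hat\s_x}(+)(1+\rho_x)\cdot\pi_\Delta^+[\eta](F_x),$$
where $\rho_x$ denotes the odds for $\s_x=-$ under $\pi_\Delta^+[x\eta]$. By Lemma~\ref{LY}, the middle factor lies in $[0,1]$, and it changes by at most $2z^{L/R}$ when $\eta$ is replaced by $\eta'$.

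Spins are constant on hard clusters. So $F_x=\prod_{i\le N}b_i^{\one\{\s_{y_i}=-\}}$, where $b_i\in[0,1]$ and the $y_i$ represent the clusters counted by $N$. Thus
$$\pi_\Delta^+[\eta](F_x)=\prod_{i\le N}\big(1-(1-b_i)\,\pi_i(\s_{y_i}=-)\big),$$
where $\pi_i$ is obtained by multiplying the activity of $y_j$ by $b_j$ for all $j<i$. Lemma~\ref{LY} applies to each factor. Letting $\Delta\uparrow\R^d$ gives $|w(x|\eta)-w(x|\eta')|\le2(N+1)z^{L/R}$.

We insert the points of $\xi\subset B$ one at a time, using Lemma~\ref{Spec}. Each insertion adds at most one hard cluster, so
$$|w(\xi|\eta)-w(\xi|\eta')|\le2|\xi|(N+|\xi|)z^{L/R}.$$
The left side of \eqref{Decay} is at most $2\|f\|e^{\lambda|B|}$ times the $\hat P_B$-integral of this bound. Since $z^{-1}=\alpha\tanh t\le\alpha$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Grey}]
Given the colors, declare each pair of equal color \emph{open} with probability $1-e^{-\varphi(x-y)}$, independently. All other pairs are closed. A closed pair then carries the weight $e^{-\varphi(x-y)}$, whatever its colors.

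\medskip
{\bf Step 1.} \emph{A Gibbs state on $\omega$ without infinite open minus clusters equals $\pi_0^+[\omega]$.}

Let $\Gamma_n$ be the set of minus particles which lie in $B_n^\c$ or have an open path to $B_n^\c$. Condition on $\Gamma_n$ and on the spins in $B_n^\c$. All pairs between $\Gamma_n$ and $\omega_{B_n}\sm\Gamma_n$ are closed. So the remaining spins form the Ising model in which $\Gamma_n$ is deleted and the other particles in $B_n^\c$ are plus.

For fixed $m$, the probability that $\Gamma_n$ meets $B_m$ tends to zero as $n\to\infty$. When it does not meet $B_m$, Lemma~\ref{LY} shows that the conditional probability of $\s_y=-$ is within $2\alpha^{-(m-|y|)/R}$ of its value under $\pi_0^+[\omega]$. Hence the one-point functions agree, and so do the states.

\medskip
{\bf Step 2.} \emph{A growth argument.}

Let $V_k$ be increasing sets with $\omega_{B_{k^2}}\subset V_k\subset\omega_{B_{2k^2}}$ for large $k$. Let $C_k$ be the open cluster of a particle $x$ within $V_k$. Suppose that, for some $c$ and all large $k$,
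\begin{equation}\label{Growth}
\alpha^{|C_k|}\,e^{-c\sqrt k\,|C_k\sm V_{k-1}|}\le k^2.
\end{equation}
We claim that the open cluster of $x$ is finite. Otherwise $|C_k|\ge k$ for large $k$. Since $|C_k\sm V_{k-1}|\le|C_k|-|C_{k-1}|$, inequality \eqref{Growth} gives $|C_{k-1}|\le(1-c'/\sqrt k)|C_k|$ with $c'>0$. Then $|C_k|$ grows faster than any power of $k$, contradicting \eqref{Density}.

\medskip
{\bf Step 3.} \emph{The first claim.}

Take $\L=B_{k^2}$ and $V_k=\omega_\L$. For finite $C\subset\L$, let $g(C)$ be the probability that the open pairs connect $C$ when it has a single color. Put
$$I(C|\omega)=\exp\Big(-\Psi(C|\omega)-\sum_{x\in C,\,y\in\omega}\varphi(x-y)\Big).$$
Only the configuration in $T=\{y\notin\L:d(y,C)<R\}$ distinguishes $I(C|\omega)$ from $I(C|\omega_\L)$. Given the rest, $T$ is empty with probability at least $e^{-\lambda|T|}$. So, for large $k$ and $c=\lambda|B_R|$,
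$$\mu\big(I(C|\omega)\big)\ge e^{-c|C\sm B_{(k-1)^2}|}\,\mu\big(I(C|\omega_\L)\big).$$
Fix $m$. By \eqref{GNZ},
\begin{align*}
\mathbb E\sum_{x\in\omega_{B_m}:\,\s_x=-}\alpha^{|C_k|}e^{-c|C_k\sm V_{k-1}|}
&\le\int_{C\subset\L}dC\,\lambda_+^{|C|}\,g(C)\,|C\cap B_m|\,e^{-c|C\sm B_{(k-1)^2}|}\,\mu\big(I(C|\omega_\L)\big)\\
&\le\int_{C\subset\L}dC\,\lambda_+^{|C|}\,g(C)\,|C\cap B_m|\,\mu\big(I(C|\omega)\big).
\end{align*}
In the first line we used $\alpha\lambda_-=\lambda_+$ and dropped the interaction of $C$ with $\L^\c$. Again by \eqref{GNZ}, the last integral is the expected number of plus particles in $B_m$ whose whole open cluster lies in $\L$. It is at most $\lambda|B_m|$.

By Markov's inequality and Borel-Cantelli, almost surely every minus particle satisfies \eqref{Growth} for large $k$. Steps 2 and 1 give $\pi_0[\omega]=\pi_0^+[\omega]$.

\medskip
{\bf Step 4.} \emph{The second claim.}

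Choose $J$ with $\kappa=\lambda|\{\varphi>J\}|<1$. The factorial moment bound gives
\begin{equation}\label{Paths}
\mathbb E\,\#\{\text{self-avoiding $J$-strong paths of $\ell$ steps starting in }\L\}\le\lambda|\L|\kappa^\ell.
\end{equation}
Let $V_k$ be the union of the $J$-strong clusters meeting $B_{k^2}$. By \eqref{Paths} and \eqref{Density}, almost every $\omega$ has the following properties for large $k$: the set $V_k$ lies in $B_{k^2+k}$, it contains all particles within distance $R$ of $V_{k-1}$, and each of its particles has at most $\sqrt k$ others within distance $R$.

Fix such an $\omega$ and any Gibbs state on it, and let $x\in C\subset V_k$. The couplings between $C$ and $\omega\sm V_k$ add up to at most $J\sqrt k\,|C\sm V_{k-1}|$. Comparing weights, given the spins off $C$, we get
$$\mathbb P(\s_x=-,\,C_k=C)\le\alpha^{-|C|}e^{J\sqrt k|C\sm V_{k-1}|}\,\mathbb P(\s_x=+,\text{ the open cluster of $x$ is }C).$$
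Summing over $C$, the left side of \eqref{Growth} with $c=J$ has expectation at most $1$ on the event $\s_x=-$. We conclude as in Step 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Asym}]
Fix $\omega$ as in Proposition~\ref{Grey}, and $y\in\omega$. Let $\nu$ be the conditional law of $\hat\s$ given $\omega$. For $\flat\in\{+,-,\f\}$, let $\nu_\L^\flat$ be the law of the evolved colors in $\L$ when the initial colors have law $\pi_{0,\L}^\flat[\omega]$. By Bayes' formula,
$$\int\nu_\L^\flat(d\hat\s)\,\pi_\L^\flat[\eta](\s_y)=\pi_{0,\L}^\flat[\omega](\s_y).$$
The integrand is increasing in $\hat\s$, by FKG. Since $p_t$ is monotone, $\nu_\L^-\preceq\nu\preceq\nu_\L^+$ in $\L$. Letting $\L\uparrow\R^d$ yields
$$\int\nu(d\hat\s)\,\pi^+[\eta](\s_y)\le\pi_0^+[\omega](\s_y),\qquad\int\nu(d\hat\s)\,\pi^-[\eta](\s_y)\ge\pi_0^-[\omega](\s_y).$$
On the other hand, $\int\nu(d\hat\s)\,\pi[\eta](\s_y)=\pi_0[\omega](\s_y)$ and $\pi^-[\eta]\preceq\pi[\eta]\preceq\pi^+[\eta]$. So Proposition~\ref{Grey} gives (1) and (3).

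For (2), it suffices to show that $\nu_\L^\f\preceq\nu$ in $\L$. Indeed, the same argument then gives
$$\int\nu(d\hat\s)\,\pi^\f[\eta](\s_y)\ge\pi_0^\f[\omega](\s_y)=\pi_0^+[\omega](\s_y),$$
where the equality is Lemma~\ref{LY}.

Write $\lambda_sp_t(s,\hat s)=c_{\hat s}e^{h_{\hat s}s}$. Since $t\ge t_G$, we have $h_+\ge h_-\ge0$. For $\Delta\supset\L$, the weights of $\nu_\Delta^+$ are proportional to $\prod_xc_{\hat\s_x}\,\Xi(h)$. Here $\Xi$ is the Ising partition function in $\Delta$ with plus boundary condition and fields $h_x=h_{\hat\s_x}$. Let $\Xi'$ and $\nu'$ be obtained by erasing all couplings except those inside $\L$. The marginal of $\nu'$ in $\L$ is $\nu_\L^\f$.

By FKG, $\partial_{h_x}\partial_{h_{x'}}\log\Xi'\ge0$, so $\nu'$ satisfies the FKG lattice condition. By Griffiths, $\partial_{h_x}\log(\Xi/\Xi')\ge0$ for nonnegative fields, so $d\nu_\Delta^+/d\nu'$ is increasing. Hence $\nu'\preceq\nu_\Delta^+$. Finally, $\nu_\Delta^+\to\nu$ as $\Delta\uparrow\R^d$ by Proposition~\ref{Grey}.
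\end{proof}

\begin{proof}[Proof of Lemma~\ref{Crit}]
Let $\eta'$ agree with $\eta$ on $B_{n+R}$. Then $\pi_{B_n}^-[\eta]\preceq\pi^+[\eta']\preceq\pi_{B_n}^+[\eta]$ in $B_n$. If $t\ge t_G$ and $n$ is large, then \eqref{Cone} and Griffiths also give
$$\pi_{B_n}^\f[\eta](W_\xi)\le w(\xi|\eta')\le\pi_{B_n}^+[\eta](W_\xi).$$
Together with Lemma~\ref{Cond}, either condition thus implies the following. For every $Q\in\mathcal Q$, almost every $\eta$ and almost every $\xi\subset Q$, we have $\pi[\eta_{Q^\c}](W_\xi)=w(\xi|\eta_{Q^\c})$, and $w(\xi|\cdot)$ is continuous at $\eta_{Q^\c}$.

The first property is the DLR equation for $\hat\gamma_Q$. By consistency, $\mu_t\in\GG(\hat\gamma)$. Any ball $B$ is an increasing union of sets $Q_i\in\mathcal Q$, and $\eta_{Q_i^\c}=\eta_{B^\c}$ for large $i$. So for almost every $\eta$, simultaneously for all $B$, the function $w(\xi|\cdot)$ is continuous at $\eta_{B^\c}$ for almost every $\xi\subset B$. By dominated convergence, such an $\eta$ is good.
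\end{proof}

\begin{proof}[Proof of Proposition~\ref{Stat}]
Let $\L$ run through growing cubes, and put $\L^\circ=\{x\in\L:d(x,\L^\c)\ge R\}$. Since $H\ge0$,
$$Z_\L(\oo)\ge e^{-\lambda|\L\sm\L^\circ|}Z_{\L^\circ}(\es)\ge e^{-\lambda|\L\sm\L^\circ|}Z_\L(\es).$$
Hence the marginal of $\mu$ in $\L$ is at most $e^{\lambda|\L\sm\L^\circ|}\gamma_\L(\cdot|\es)$.

Let $\mathbb E_\L$ refer to the two layers started from $\gamma_\L(\cdot|\es)$. Under $\mathbb E_\L$, the conditional law of $\s$ given $\eta$ is $\pi_\L^\f[\eta]$. Suppose that a function $S=S_\L$ of the two layers satisfies $\mathbb E_\L e^{\theta S}\le e^{c\theta^2|\L|}$ for $|\theta|\le1$, with $c$ independent of $\L$. Then Jensen's inequality gives
\begin{equation}\label{Entropy}
\int\mu_t(d\eta)\,\log\pi_\L^\f[\eta](e^{\theta S})\le c\theta^2|\L|+o(|\L|).
\end{equation}
We make two choices of $S$.

\medskip
{\bf The case $t<\infty$.} Take $S=\sum_{x\in\eta_\L}(\hat\s_x-e^{-2t}\s_x)$. Given the first layer, the terms are independent and centered, and each takes values in an interval of length $2$. Hoeffding's lemma and the factorial moment bound give $\mathbb E_\L e^{\theta S}\le\mathbb E_\L e^{\theta^2|\omega_\L|/2}\le e^{\lambda\theta^2|\L|}$.

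Let $V$ be the union of the $J$-strong clusters of $\eta$ contained in $\L$, and let $\Phi=\sum_{x\in V,\,y\in\eta\sm V}\varphi(x-y)$. The marginals on $V$ of $\pi_\L^\f[\eta]$ and of $\pi^\pm[\eta]$ have densities in $[e^{-\Phi},e^\Phi]$ with respect to the free measure on $V$. Therefore
$$\log\pi_\L^\f[\eta](e^{\theta S})\ge\theta\,\pi^\pm[\eta](S)-2\Phi-4|\eta_\L\sm V|.$$
Both error terms have expectation $o(|\L|)$. To see this, fix $L$. Each term of $\Phi$ is at most $J$. A particle of $\eta\sm V$ within distance $R$ of $\L$ either lies within distance $L+R$ of $\partial\L$, or its strong cluster has diameter larger than $L$. Particles of the first kind contribute $o(|\L|)$. By stationarity and dominated convergence, those of the second kind contribute at most $\delta_L|\L|$, where $\delta_L\to0$ as $L\to\infty$.

By stationarity, $\int\pi^\pm[\eta](S)\,d\mu_t=c_\pm|\L|$ for constants $c_\pm$. Now \eqref{Entropy} gives $\theta c_\pm\le\lambda\theta^2$ for all $|\theta|\le1$, so $c_+=c_-=0$. Subtracting and using $e^{-2t}>0$, we find
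$$\int\mu_t(d\eta)\sum_{x\in\eta_\L}\big(\pi^+[\eta](\s_x)-\pi^-[\eta](\s_x)\big)=0.$$
All terms are nonnegative, which proves (A).

\medskip
{\bf The case $\alpha=1$, $t=\infty$.} For $Q\in\mathcal Q$ put
$$Y=\one_{\omega_Q=\es}\,e^{\lambda|Q|}Z_Q(\oo)-1,\qquad\text{where }Z_Q(\oo)=\int\hat P_Q(d\xi)\,W_\xi(\s).$$
Then $Y$ is bounded and $\gamma_Q(Y|\cdot)=0$. Place a number of translates of $Q$ proportional to $|\L|$ so that their $R$-neighborhoods are disjoint and contained in $\L^\circ$. Let $S$ be the sum of the corresponding translates of $Y$. Given the configuration outside these sets, the terms are independent and centered. So \eqref{Entropy} holds, by Hoeffding's lemma.

The measure $\pi_{\L^\circ}^+[\eta]$ is $\pi_\L^\f[\eta]$ conditioned on all spins in $\L\sm\L^\circ$ being plus. By FKG and symmetry, this event has probability at least $2^{-|\eta_{\L\sm\L^\circ}|}$. Using Jensen's inequality, \eqref{Cone} and Griffiths, we obtain for $\theta>0$
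$$\log\pi_\L^\f[\eta](e^{\theta S})\ge\theta\,\pi^+[\eta](S)-|\eta_{\L\sm\L^\circ}|\log2,\qquad\log\pi_\L^\f[\eta](e^{-\theta S})\ge-\theta\,\pi^\f[\eta](S).$$
Insert these in \eqref{Entropy}, divide by $|\L|$, and let $\L\uparrow\R^d$ and then $\theta\downarrow0$. This gives
$$\int\pi^+[\eta](Y)\,d\mu_t\le0\le\int\pi^\f[\eta](Y)\,d\mu_t.$$
Also $\int\pi[\eta](Y)\,d\mu_t=\mu(Y)=0$. By \eqref{Cone}, both $\pi^\f[\eta](W_\xi)$ and $\pi[\eta](W_\xi)$ are at most $\pi^+[\eta](W_\xi)$. Hence equality holds almost everywhere on $\{\eta_Q=\es\}$, which is (B).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Transfer}]
Let $\tilde U(\eta)$ be defined like $U$, with $\pi[\eta_{B^\c}]$ in place of $\pi^\f[\zeta]$. By Lemma~\ref{Cond}, the conditional probability $e_0$ that $B$ is empty is at least $e^{-\lambda|B|}$. If $t=\infty$, then $\tilde U=e^{-\lambda|B|}/e_0$.

If $t<\infty$, let $e_{\hat s}$ be the conditional probability that $B$ contains exactly one particle and that its color is $\hat s$. Then
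$$\frac{e_{\hat s}}{e_0}=\sum_sp_t(s,\hat s)\,\lambda_s\int_B\pi[\eta_{B^\c}]\big(e^{-H(x^s|\cdot)}\big)\,dx.$$
The integral for $s=+$ is $\tilde U$, and the matrix $p_t$ is invertible.

In both cases, $\tilde U$ is almost surely a fixed continuous function of $(\max(e_0,e^{-\lambda|B|}),e_+,e_-)$. Computing $e_0,e_\pm$ from $\tilde\gamma_B$, we obtain a version of $\tilde U$ which is defined everywhere and is continuous at each good configuration.

Let $m$ be an integer with $B\subset B_m$. If $B_{m+R}\sm B_m$ is empty, then no coupling crosses this shell. So $\tilde U(\eta)=U(\eta_{B_m\sm B})$ almost surely on this event. By \eqref{Rep} with $\L=B_{m+R}$, the restriction of $\mu_t$ to this event is equivalent to the product of $\hat P_{B_m}$ and the law of $\eta_{\L^\c}$. By Fubini, almost every $\zeta\subset B_m\sm B$ has an extension $\eta^{\zeta,m}$ which agrees with $\zeta$ on $B_m\sm B$ and satisfies $\tilde U(\eta^{\zeta,m})=U(\zeta)$.

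Let $\mathcal N$ be the union over $m$ of the exceptional sets. Given $\zeta_n,\zeta_n'$ as in the lemma, take such extensions with $m\ge n$, and give them the configuration $\eta_B$ in $B$. Both sequences converge to $\eta$, so $\tilde U$ is discontinuous at $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Chain}]
Let $\tau_j$ be the majority spin in $K_j$, with ties resolved as plus. Let $e_j\le n_j/2$ be the number of other spins in $K_j$. Call $j$ a \emph{wall} if $\tau_j\ne\tau_{j+1}$.

Without a wall, at least $(e_jn_{j+1}+e_{j+1}n_j)/2$ pairs in $K_j\times K_{j+1}$ disagree. With a wall, at least $n_jn_{j+1}/2$ pairs disagree. In both cases their number is at least
$$\tfrac14\big(e_jn_{j+1}+e_{j+1}n_j+n_jn_{j+1}\one_{j\text{ is a wall}}\big).$$
So each minority spin in $K_j$, and a wall at $j$, contributes at least $\varepsilon n_j/8$ to the energy.

If there are $v$ walls, then $\{j:\tau_j=-\}$ consists of at most $v+1$ intervals. The activities therefore contribute a factor of at most $D^{1+v+\sum e_j}$. A configuration is determined by $\tau_1$, its walls and its minority spins, and it is constant if there are neither walls nor minority spins. Summation gives the bound $2D\big[\prod_j(1+De^{-\varepsilon n_j/8})^{n_j+1}-1\big]$, which implies \eqref{Peierls}.
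\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $t>t_G$, then $\alpha>1$. Proposition~\ref{Asym}(1) and Lemma~\ref{Cond} give $\mu_t\in\GG(\hat\gamma)$, and Proposition~\ref{Cont} completes part (1).

Now let $0<t\le t_G$ and $\mu_t\in\GG(\tilde\gamma)$. Put $D=z_-/z_+$.

\medskip
{\bf The positions.} Let $R_0>0$ be minimal such that $\varphi=0$ almost everywhere outside $B_{R_0}$. Choose $\varepsilon>0$ such that $E=\{\varphi>\varepsilon\}$ has a Lebesgue density point $v$ with $|v|>R_0/2$.

The set $E^*$ of density points of $E$ is symmetric and has positive measure. By Steinhaus' theorem, $E^*+E^*$ contains a neighborhood of zero. Since $d\ge2$, for each $m\ge1$ there is thus a path from $(m+1)v$ to $-(m+1)v$ which has $O(m)$ steps, all in $E^*$, and stays within distance $R$ of the sphere of radius $(m+1)|v|$.

Put $n_j=\lceil M\log(j+2)\rceil$. For $j\in\mathbb Z\sm\{0\}$, let the clump $K_j$ consist of $n_{|j|}$ independent uniform points in $B_{r_{|j|}}(jv)$. Let the bridge $\mathcal L_m$ be a sequence of clumps of $n_m$ points each, uniform in balls of radius $s_m\le r_m$ around the vertices of the $m$-th path. All clumps are independent. We consider the chains
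$$(K_1,\dots,K_m)\quad\text{and}\quad(K_1,\dots,K_m,\mathcal L_m,K_{-m},\dots,K_{-1}).$$
Fix $M$ so large that $e^{-\varepsilon n_1}\le1/10$ and that \eqref{Peierls} is at most $1/10$ for all these chains, uniformly in $m$.

Next we choose the radii $r_0\ge r_1\ge\cdots$ and $s_m$. If $u\in E^*$, $x$ is uniform in $B_r(b)$ and $y\in B_r(b+u)$ is fixed, then
$$\mathbb P(y-x\notin E)\le2^d\,|B_{2r}(u)\sm E|/|B_{2r}|,$$
which tends to zero with $r$. Take $r_0<|v|-R_0/2$ with $r_0<|v|/2$, and put $B=B_{r_0}$. If $r_0$ is small enough, then
$$X=\{x\in B:\ \varphi(x-y)>\varepsilon\text{ for all }y\in K_1\cup K_{-1}\}$$
always has positive volume. If the other radii decrease fast enough, then a union bound shows that, with positive probability, all pairs in consecutive clumps of all the chains have $\varphi>\varepsilon$.

Almost surely there is no coupling between the arms $\bigcup_{j>0}K_j$ and $\bigcup_{j<0}K_j$. Almost surely, also, none of the countably many finite configurations used below lies in the set $\mathcal N$ of Lemma~\ref{Transfer}. We fix a realization with all these properties.

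\medskip
{\bf The case $t<\infty$.} Let $\eta=\bigcup_{j>0}K_j$. Color its particles one by one, in the order of the clumps. Choose minus if the product of the activities so far is at most $1$, and plus otherwise. All partial products then lie in $[z_+,z_-]$, so products over intervals lie in $[1/D,D]$. If $t=t_G$, all particles are colored minus and have activity $1$.

For $m<m'$, let $\zeta^\pm$ be $K_1\cup\dots\cup K_{m'}$, with the clumps after $K_m$ recolored $\pm$. Take $m'$ large, depending on $m$.

Lemma~\ref{Chain} applies to $\zeta^+$. The all-plus spin configuration has weight $1$. The all-minus one has weight tending to zero as $m'\to\infty$, because $z_+<1$. Hence $\pi^\f[\zeta^+](F_x)\ge0.9$.

For $\zeta^-$ we apply Lemma~\ref{Chain} to the reversed spins. For large $m'$, the all-minus configuration is at least as likely as the all-plus one. It thus has probability at least $1/2.1$, and so $\pi^\f[\zeta^-](F_x)\le0.6$ for $x\in X$.

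By FKG, $\pi^\f[\zeta^+](F_x)\ge\pi^\f[\zeta^-](F_x)$ for all $x\in B$. For large $m$ we obtain
$$U(\zeta^+)-U(\zeta^-)\ge0.3\int_Xe^{-\Psi(x|\eta)}\,dx>0.$$
By Lemma~\ref{Transfer}, $\eta$ is bad.

\medskip
{\bf The case $t=\infty$.} Here $\alpha=1$ and all activities equal $1$. Color all particles plus, and let
$$\eta=\bigcup_{j\ne0}K_j,\qquad\zeta_m=\bigcup_{0<|j|\le m}K_j,\qquad\zeta_m'=\zeta_m\cup\mathcal L_m.$$
For large $m$, \eqref{Cone} and Griffiths give $\pi^\f[\zeta_m'](W_\xi)\ge\pi^\f[\zeta_m](W_\xi)$ for all $\xi\subset B$. For a single particle $x$, symmetry gives $\pi^\f(W_x)=e^{-\Psi(x|\eta)}\pi^\f(F_x)$.

Let $x\in X$. Under $\pi^\f[\zeta_m]$, the function $F_x$ is a product of two independent factors, one for each arm. Each factor $F$ satisfies
$$F(\s)+F(-\s)\le1+F(\s)F(-\s)\le1.1.$$
Hence $\pi^\f[\zeta_m](F_x)\le0.55^2<0.31$. On the other hand, Lemma~\ref{Chain} gives $\pi^\f[\zeta_m'](F_x)\ge1/2.1>0.47$. So $U(\zeta_m')-U(\zeta_m)$ stays bounded away from zero, and $\eta$ is bad.

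In both cases $\eta$ satisfies the stated logarithmic bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Critical}]
Part (1) follows from Lemma~\ref{Crit}. Condition (B) is provided by Proposition~\ref{Asym} if $\alpha>1$, and by Proposition~\ref{Stat}(2) if $\alpha=1$.

For part (2), suppose first that there is at most one infinite cluster. Under each of $\pi^\f[\eta]$, $\pi[\eta]$ and $\pi^+[\eta]$, the finite clusters have independent fair colors and the infinite one has a single color. The three measures therefore agree on even functions of $\s$, such as $W_\xi$. So (B) holds.

Suppose now that two infinite clusters occur with positive probability, and let $\mu_\infty\in\GG(\tilde\gamma)$. For some ball $B$, with positive probability two infinite clusters of $\eta_{B^\c}$ come closer than $2a$ to $B$. Put $\zeta_m=\eta_{B_m\sm B}$. Obtain $\zeta_m'$ by adding finitely many particles in $B_m^\c$ which connect all points of $\zeta_m$ closer than $2a$ to $B_m^\c$. Such additions form a set of positive measure. So for almost every $\eta$ we can arrange that $\zeta_m,\zeta_m'\notin\mathcal N$ for all large $m$.

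The connected sets $\xi\subset B$ which have a hard bond to every point of $\eta_{B^\c}$ closer than $2a$ to $B$ form a set of positive measure. For them, $\pi^\f[\zeta](W_\xi)=2^{1-|\xi|-N}$, where $N$ counts the clusters of $\zeta$ coming closer than $2a$ to $B$. This number is bounded in $m$, and it is strictly smaller for $\zeta_m'$ than for $\zeta_m$. For all other $\xi$, Griffiths gives $\pi^\f[\zeta_m'](W_\xi)\ge\pi^\f[\zeta_m](W_\xi)$. Thus $U(\zeta_m')-U(\zeta_m)$ does not tend to zero, and $\eta$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Early}]
For part (2) we check condition (A). In case (c), all components of the coupling graph are finite, so the Gibbs state is unique. Case (b) is Proposition~\ref{Asym}(3). In case (a), Proposition~\ref{Stat}(1) applies. Indeed, for large $J$ the $J$-strong clusters are either the hard clusters or, if $\varphi$ is finite, they are finite by \eqref{Paths}.

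For part (1), note that $z_+<1<z_-$. For a ball $B$, let $X_B$ be the set of $x\in B$ which have a hard bond to an infinite hard cluster of $\eta_{B^\c}$. If $\eta$ has an infinite hard cluster, choose a rational ball $B$ containing one of its particles and no other particle of $\eta$. That particle lies in $X_B$. By Lemma~\ref{Cond}, almost surely no particle lies in $X_B$ when $|X_B|=0$. So we may assume that $|X_B|>0$.

For integers $n<m$, let $\zeta_{n,m}^\pm$ be $\eta_{B_m\sm B}$ with all particles outside $B_n$ recolored $\pm$. By \eqref{Rep}, almost surely none of these configurations lies in $\mathcal N$.

Let $y$ belong to an infinite hard cluster of $\eta_{B^\c}$. We claim that, for fixed $n$,
\begin{equation}\label{Pin}
\pi^\f[\zeta_{n,m}^\pm](\s_y=\pm)\to1\qquad\text{as }m\to\infty.
\end{equation}
Replacing the activities in $B_n$ by $1$ changes probabilities by a factor which is bounded uniformly in $m$. After this replacement, Griffiths' inequality, applied to the reversed spins for $\zeta^-_{n,m}$, bounds the probability of $\s_y=\mp$ by $\max(z_+,1/z_-)^k$. Here $k$ is the number of particles outside $B_n$ in the hard cluster of $y$ in $\zeta_{n,m}^\pm$. Since $k\to\infty$, this proves \eqref{Pin}.

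If instead $y$ lies in a finite hard cluster of $\eta_{B^\c}$, then flipping that cluster to plus has a bounded cost. So the probability of $\s_y=+$ is bounded below, uniformly in $n$ and in large $m$. Combining this with \eqref{Pin} and FKG, we find $\delta=\delta(\eta,B)>0$ with the following property: for every $n$ and all large $m$, all spins within distance $R$ of $B$ are plus with probability at least $\delta$ under $\pi^\f[\zeta_{n,m}^+]$.

Thus $\pi^\f[\zeta_{n,m}^+](F_x)\ge\delta$ for large $m$. In contrast, $\pi^\f[\zeta_{n,m}^-](F_x)\to0$ for $x\in X_B$, by \eqref{Pin}. Using FKG on $B\sm X_B$, we obtain for every $n$
$$\liminf_{m\to\infty}\big(U(\zeta_{n,m}^+)-U(\zeta_{n,m}^-)\big)\ge\delta\int_{X_B}e^{-\Psi(x|\eta_{B^\c})}\,dx>0.$$
The right side does not depend on $n$. By Lemma~\ref{Transfer}, $\eta$ is bad.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKS} S.~Bergmann, C.~K\"ulske and N.~Schubert, Dynamical Gibbs-non-Gibbs transitions for finite-alphabet models on trees, arXiv:2608.14802.
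\bibitem{BBCK} M.~Biskup, C.~Borgs, J.~T.~Chayes and R.~Koteck\'y, Gibbs states of graphical representations of the Potts model with external fields, J. Math. Phys. 41 (2000).
\bibitem{De} D.~Dereudre, Introduction to the theory of Gibbs point processes, arXiv:1701.08105.
\bibitem{DH} D.~Dereudre and P.~Houdebert, Sharp phase transition for the continuum Widom-Rowlinson model, arXiv:1807.04988.
\bibitem{EFHR} A.~C.~D.~van Enter, R.~Fern\'andez, F.~den Hollander and F.~Redig, Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures, Comm. Math. Phys. 226 (2002).
\bibitem{FLR} R.~Fern\'andez, A.~Le Ny and F.~Redig, Variational principle and almost quasilocality for some renormalized measures, arXiv:math/0107081.
\bibitem{FV} S.~Friedli and Y.~Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017.
\bibitem{GH} H.-O.~Georgii and O.~H\"aggstr\"om, Phase transition in continuum Potts models, Comm. Math. Phys. 181 (1996).
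\bibitem{Gi} J.~Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970).
\bibitem{JK} B.~Jahnel and C.~K\"ulske, The Widom-Rowlinson model under spin flip: Immediate loss and sharp recovery of quasilocality, Ann. Appl. Probab. 27 (2017), arXiv:1609.01328.
\bibitem{JK2} B.~Jahnel and C.~K\"ulske, Gibbsian representation for point processes via hyperedge potentials, arXiv:1707.05991.
\bibitem{JKZ} B.~Jahnel, C.~K\"ulske and A.~Zass, Locality properties for discrete and continuum Widom-Rowlinson models in random environments, arXiv:2311.07146.
\bibitem{KK} S.~Kissel and C.~K\"ulske, Dynamical Gibbs-non-Gibbs transitions in lattice Widom-Rowlinson models with hard-core and soft-core interactions, arXiv:1903.09815.
\bibitem{Ku} C.~K\"ulske, Gibbs-non Gibbs transitions in different geometries: The Widom-Rowlinson model under stochastic spin-flip dynamics, arXiv:1901.10347.
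\bibitem{LP} J.~L.~Lebowitz and O.~Penrose, Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems, Comm. Math. Phys. 11 (1968).
\bibitem{PV} C.-E.~Pfister and K.~Vande Velde, Almost sure quasilocality in the random cluster model, J. Stat. Phys. 79 (1995).
\bibitem{Ru} D.~Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, 1969.
\bibitem{SY} S.~Shao and X.~Ye, Strong spatial mixing for general 2-spin systems: A unified approach from zero-freeness, arXiv:2401.09317.
\end{thebibliography}

\end{document}
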